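\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\Capa}{\operatorname{Cap}}

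\title{Logarithmic corrections for arm events\\ in the critical random walk loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the logarithmic corrections to two arm probabilities of the random walk loop soup on $\Z^2$ at intensity $1/2$. On the metric graph, Bi, Gao, Nolin and Qian showed that the bulk four-arm and boundary two-arm probabilities have order $n^{-2}$ and $n^{-1}$, and they proved the same upper bounds on the lattice. We show that the lattice probabilities are in fact $n^{-2}(\log n)^{-2+o(1)}$ and $n^{-1}(\log n)^{-2+o(1)}$, and we give two-sided bounds for all inner and outer radii.

The proof rests on a new result for the metric graph: a macroscopic cluster touches the boundary of its domain with a (weighted) probability asymptotic to a constant over $\log n$, and the constant is the same for every domain, however rough.
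\end{abstract}

\section{Introduction}

The random walk loop soup (RWLS) on $\Z^2$ at the critical intensity $1/2$ has a close relative, the Brownian loop soup on the metric graph. The second model is obtained from the first by opening some extra edges, and its clusters are the sign clusters of the Gaussian free field (GFF) \cite{LeJan,Lupu16}. In both models, the outer boundaries of the outermost clusters converge to CLE$_4$ \cite{Lupu19}. In this paper we show that their arm probabilities nevertheless have different orders, and we identify the power of the logarithm that separates them.

Let $\pi_4(k,n)$ be the probability that two outermost clusters of the RWLS cross an annulus with radii $k$ and $n$. Let $\pi_2^+(k,n)$ be the probability that a cluster of the RWLS in the half-plane crosses the corresponding half-annulus. Precise definitions are in Section~\ref{sec:setting}. For the metric-graph versions of these quantities, Bi, Gao, Nolin and Qian \cite{BGNQ} proved
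\[
\wt\pi_4(k,n)\asymp (k/n)^2,\qquad \wt\pi_2^+(k,n)\asymp k/n .
\]
On the lattice they obtained the upper bounds
\begin{equation}\label{eq:old}
\pi_4(k,n)\le C(k/n)^2,\qquad \pi_2^+(k,n)\le C\,k/n,
\end{equation}
which improved on \cite{GNQ1} and supplied the hypotheses needed in \cite{GNQ2}. Our main result shows that the matching lower bounds are false, and gives the correction.

\begin{theorem}\label{thm:main}
Consider the RWLS in $\Z^2$ with intensity $1/2$. For every $\eps>0$ there are $c,C>0$ such that, for all $1\le k\le n/2$,
\begin{align}
c\Big(\frac kn\Big)^2\Big(\frac{\log 2k}{\log n}\Big)^{2+\eps}&\le\pi_4(k,n)\le C\Big(\frac kn\Big)^2\Big(\frac{\log 2k}{\log n}\Big)^{2-\eps},\label{eq:four}\\
c\,\frac kn\Big(\frac{\log 2k}{\log n}\Big)^{2+\eps}&\le\pi_2^+(k,n)\le C\,\frac kn\Big(\frac{\log 2k}{\log n}\Big)^{2-\eps}.\label{eq:two}
\end{align}
\end{theorem}

Thus \eqref{eq:old} is sharp exactly when $\log 2k$ is comparable to $\log n$. Moreover, the series $\sum_j4^j\pi_4(1,2^j)$ and $\sum_j2^j\pi_2^+(1,2^j)$ converge, while their metric-graph counterparts diverge. We expect \eqref{eq:four} and \eqref{eq:two} to hold with $\eps=0$, but we do not prove this.

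The main step is a sharp estimate on the metric graph. For a finite set $D\subset\Z^2$, let $\partial$ be the set of vertices of $D$ with a neighbor outside $D$, and let $\varphi$ be the metric-graph GFF in $D$. We write $z\lr\partial$ when the sign cluster of $z$ meets $\partial$.

\begin{theorem}\label{thm:touch}
There is a constant $\gamma\in(0,\infty)$ with the following property. Fix $\eta>0$. As $n\to\infty$, uniformly over $D\subset[-n,n]^2$ with connected complement and over $z\in D$ at distance at least $\eta n$ from $D^c$,
\[
\Eb\big[\,|\varphi_z|\,;\,z\lr\partial\,\big]=\frac{1+o(1)}{\gamma\log n}.
\]
\end{theorem}

Here is how the exponent $2$ arises. Call the left-hand side $\Phi(z)$. We show that $1/\Phi$ increases by $\gamma$ per unit of logarithmic distance to the boundary. Let $k=n^\theta$, and enlarge the target $\partial$ by a small proportion $p$ of the boundary boxes of size $k$. At scale $k$, this raises $\Phi$ from $1/(\gamma\theta\log n)$ by an amount of order $p$. At scale $n$, the resulting increase has order $\theta^2p$. Now remove the \emph{discrete} clusters that meet the target. Theorem~\ref{thm:touch} holds in the remaining domain with the same constant. Hence the whole increase comes from discrete clusters that join one of the boxes to the bulk, and the expected number of boundary boxes reached by such clusters is about $\theta^2$.

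We now mention related work. In dimension three, Cai and Ding \cite{CD1,CD2} studied cut edges of metric-graph clusters and showed that microscopic loops affect connectivity at large scales. In the plane, Bi, Gao and Li \cite{BGL} compared discrete and metric-graph level sets of the GFF; they also bounded the unweighted probability of $\{0\lr\partial\}$ in a square by $C/\log n$. Fang and Xu \cite{FX} removed the $\sqrt{\log\log}$ factor from the bulk crossing result of \cite{GNQ2}, by a method that does not use arm estimates. Logarithmic corrections caused by a marginal exponent are familiar in physics from the four-state Potts model \cite{CNS}.

Several ideas below are borrowed. Estimating $\pi_4$ by counting contacts with an explored cluster comes from \cite{BGNQ}, which adapts an argument of \cite{DCM}. Theorem~\ref{thm:touch} is an analog of Kolmogorov's estimate for critical branching processes, and our proof is modeled on size-biasing \cite{LPP} and on the equation $\Delta u=u^2$ for superprocesses \cite{LeGall}. Representing a connection by an added Brownian path is Dynkin's isomorphism, used in the spirit of Werner's switching identity \cite{Werner}. The universality of $\gamma$ comes from the convergence theorem of Aru, Lupu and Sep\'ulveda \cite{ALS23}.

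\section{Preliminaries}

\subsection{Setting}\label{sec:setting}

We write $B_r(x)$ for the box of $\ell^\infty$ radius $r$ around $x$ in $\Z^2$, $\partial B_r(x)$ for its outermost layer, and $B_r=B_r(0)$. A superscript $+$ denotes intersection with the open upper half-plane, and $|x-y|$ is the graph distance. Integer parts are omitted. Throughout,
\[
N=\log n .
\]

\subsubsection*{Random walk loop soup and arm events}

The RWLS is the Poisson process of unrooted lattice loops in which a loop of length $l\ge2$ and multiplicity $m$ has intensity $4^{-l}/(2m)$. Let $\Lc_D$ consist of its loops contained in $D$. We call the clusters of $\Lc_D$ \emph{discrete clusters}. Let $\Ac_D(x;k,n)$ be the event that two outermost discrete clusters of $\Lc_D$ both meet $\partial B_k(x)$ and $\partial B_n(x)$. As in \cite{BGNQ}, $\pi_4(k,n)=\Pb[\Ac_{B_{2n}}(0;k,n)]$, and $\pi_2^+(k,n)$ is the probability that a discrete cluster of $\Lc_{B_{2n}^+}$ meets $\partial B_k$ and $\partial B_n$.

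\subsubsection*{Loop soup on the metric graph}

For finite $D$, let $\wt D$ be the union of $D$ and the open unit edges with an endpoint in $D$. Put $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, let $G=G_D=(-\Delta)^{-1}$, and write $G(g,g)=\langle g,Gg\rangle$. Let $P_x$ be the law of Brownian motion on the metric graph. For $U\subset\Z^2$, let $\overline U$ be $U$ together with its neighbors, let $\tau_U$ be the hitting time of $\Z^2\setminus U$, and let $\omega^U$ be the path $\omega$ stopped at $\tau_U$.

From now on, ``the soup'' is the Brownian loop soup of intensity $1/2$ in $\wt D$, whose trace on $D$ is $\Lc_D$. The word \emph{cluster} and the symbol $\lr$ refer to this soup. We write $\Eb_V$ when only the loops in an open set $V\subset\wt D$ are kept. We use two standard properties of Poisson processes: the FKG inequality, and the fact that, given the clusters meeting a fixed set, the other loops form a soup in the complement. The latter also holds for discrete clusters.

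\subsubsection*{Isomorphism theorems}

\begin{enumerate}[(I1)]
\item \cite{LeJan,Lupu16} The occupation field of the soup is $\varphi^2/2$, where $\varphi$ is the GFF in $\wt D$ with covariance $G$. The clusters are the sign clusters of $\varphi$, and their signs are independent and uniform. Given $\varphi|_D$, each edge $xy$ is independently open (free of zeros) with probability $1-e^{-2(\varphi_x\varphi_y)_+}$.
\item \cite{Lupu16,LW} Given $\Lc_D$, the variables $|\varphi_x|$, $x\in D$, are independent. The law of $|\varphi_x|$ depends only on the number of visits to $x$, and it dominates $|\mathcal N(0,1/4)|$. Given these variables too, each edge $xy$ not crossed by $\Lc_D$ is independently open with probability $1-e^{-|\varphi_x\varphi_y|}$.
\item \cite{Dynkin}, see also \cite{Werner}. Let $\mu_{x,v}$ be the Brownian path measure from $x$ to $v$, of mass $G(x,v)$. If $F\ge0$ is a function of the occupation field, then
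\[
\Eb\big[|\varphi_x\varphi_v|F;\,x\lr v\big]=\int\mu_{x,v}(d\omega)\,\Eb\big[F(\text{soup with $\omega$ added})\big].
\]
The same holds in any open $V\subset\wt D$, with $\mu_{x,v}$ restricted to paths in $V$.
\item \cite[Proposition 2.4]{ALS20} Let $h\ge0$ be harmonic in $D$. Add to the soup an independent Poisson process of boundary excursions, with intensity $\frac12h(y)h(y')$ times the excursion measure between $y,y'\in D^c$. The total occupation field is half the square of a GFF with mean $h$. This field is positive on the clusters containing an excursion, and has independent uniform signs on the others.
\item \cite[Theorems 1--3]{ALS23} The continuum GFF in a bounded simply connected domain has a unique, and hence conformally invariant, excursion decomposition into positive measures with independent uniform signs. Under metric-graph approximation of the domain, there is a coupling in which, for each $i$, the restriction of $|\varphi|$ to the $i$-th largest cluster converges weakly in probability to the $i$-th measure. We only need this for analytic Jordan domains.
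\end{enumerate}
We denote the cluster of $x$ by $\Cc_x$, and set
\[
X_\Cc(g)=\sum_{v\in\Cc\cap D}g(v)|\varphi_v|,\qquad X_x(g)=X_{\Cc_x}(g).
\]

\subsection{A toolbox}\label{sec:toolbox}

The following known facts about the RWLS, like \eqref{eq:old}, are used only in Section~\ref{sec:arms}.
\begin{enumerate}[(T1)]
\item \emph{Quasi-multiplicativity.} For $2k\le m\le n/2$, we have $\pi_4(k,n)\asymp\pi_4(k,m)\pi_4(m,n)$ \cite[Lemma 4.2]{BGNQ}. For $2k\le m\le n/8$ and $\pi\in\{\pi_4,\pi_2^+\}$, we have $\pi(k,n)\le C\pi(k,m)\pi(4m,n)$ \cite[Propositions 6.1 and 6.3]{GNQ1}.
\item \emph{Locality.} If $k\le n/2$ and $D\supset B_{2n}(x)$, then $\Pb[\Ac_D(x;k,n)]\le C\pi_4(k,n)$ \cite[Proposition 5.3]{GNQ1}.
\item \emph{Extension of arms.} Let $k<10^{-10}n$ and $n/7\le\|x\|_\infty\le n/5$. With probability at least $c\,\pi_4(k,n)$, two distinct discrete clusters of $\Lc_{B_n}$ meet $B_k(x)$, of which the first meets $B_{n/8}$, surrounds it and lies in $B_{n/4}$, and the second meets $\partial B_{n/2}$ \cite[Section 4.3]{BGNQ}.
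\item \emph{Small clusters.} For each $\delta>0$, with probability at least $c(\delta)$, all discrete clusters of $\Lc_{B_n}$ have diameter at most $\delta n$ \cite[Lemma 3.2]{GNQ1}.
\end{enumerate}

\subsection{Connection estimates}

Call $D\subset B_n$ \emph{$n$-regular} if every connected component of $D^c$ has diameter at least $n/100$. Call it \emph{simple} if $D^c$ is connected. In this subsection $D$ is $n$-regular. Let $d(x)$ be the graph distance from $x$ to $D^c$, so that $\partial=\{d=1\}$. Define
\[
Q(x)=B_{d(x)/20}(x),\qquad Q^*(x)=B_{d(x)/5}(x),\qquad j(x,y)=\log\Big(1+\frac{|x-y|}{d(x)\wedge d(y)}\Big).
\]
The function $j$ is the distance ratio metric, and $|\log(d(x)/d(y))|\le j(x,y)$. Fix a set $\Wc\subset D$ such that the boxes $Q(y)$, $y\in\Wc$, cover $D$ with bounded overlap. Let $\Wc_k$ be the set of $y\in\Wc$ for which $Q(y)$ meets $\{k\le d<2k\}$. Finally, let $g_y$ be the uniform probability measure on $Q(y)$, and put
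\[
b_k=k^{-2}\ind_{\{k\le d<2k\}},\qquad \wh G=G\wedge1 .
\]

A walk crossing a dyadic annulus of radius at most $n/1000$ around a point of $D^c$ leaves $D$ with probability bounded below. With the Harnack inequality, this gives the following standard estimates (see \cite{LL,Chelkak}):
\begin{gather}
P_x[\text{hit }Q(y)\text{ before }\tau_D]\asymp Gg_y(x)\asymp\wh G(x,y)\le Ce^{-cj(x,y)},\label{eq:G1}\\
\sum_{y\in\Wc_k,\,|y-x|\ge r}\wh G(x,y)+G\big(b_k\ind_{\{|\cdot-x|\ge r\}}\big)(x)\le C\big(1+r/d(x)\big)^{-c}\qquad(r\ge0).\label{eq:G2}
\end{gather}
Also, $2\pi G(x,x)=\log d(x)+O(1)$, and $Gb_k(x)\ge c$ when $d(x)\ge2k$. Moving $y$ within $Q^*(y)$, or to a neighbor in $D$, changes $\wh G(x,y)$ by a bounded factor.

For every $a>0$ there are $a',C>0$ such that
\begin{equation}\label{eq:conv}
\sum_{y\in\Wc}\wh G(v,y)\,e^{-aj(z,y)}\le Ce^{-a'j(z,v)} .
\end{equation}
Indeed, put $J=j(z,v)$ and take $\delta$ small. At most $Ce^{C\delta J}$ points $y\in\Wc$ have $j(z,y)\le\delta J$, and each of them has $\wh G(v,y)\le Ce^{-c(1-\delta)J}$. For the others, bound $e^{-aj(z,y)}$ by $e^{-a\delta J/2}e^{-a|\log(d(y)/d(z))|/2}$ and sum \eqref{eq:G2} over dyadic $k$.

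For $h\ge0$ harmonic in $D$, let $\Capa_h(\Cc)$ be the least Dirichlet energy of a function that equals $h$ on $\Cc\cap D$ and vanishes on $D^c$.

\begin{lemma}\label{lem:basic}
Let $g\ge0$, let $m\ge0$ be an integer, and let $t>0$.
\begin{enumerate}[(a)]
\item $\Eb[|\varphi_x|X_x(g)]=Gg(x)$, and $\Eb[|\varphi_x|X_x(g)^{2m+1}]\le C_m\,Gg(x)\,G(g,g)^m$.
\item There is an increasing random variable $0\le Y_x\le|\varphi_x|$ with $\Eb Y_x\ge c$ such that, on $\{Y_x>0\}$, the only cluster that can meet $Q(x)$ and leave $Q^*(x)$ is $\Cc_x$.
\item $\Eb[|\varphi_x|;\Capa_h(\Cc_x)\ge t]\le Ch(x)/\sqrt t$. If $h\le1$ and $g$ is a probability measure, then
\[
\Eb\sum_{\Cc:\,\Capa_h(\Cc)\ge t}X_\Cc(g)^{2m+1}\le C'\langle g,h\rangle,
\]
where $C'$ depends only on $m$, $t$ and an upper bound for $G(g,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand the Gaussian moment $\Eb[\varphi_x\langle\varphi,g\rangle^{2m+1}]$ over clusters and average over the signs. All surviving terms are nonnegative, and for $m=0$ there is only one. By H\"older's inequality, it follows that
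\begin{equation}\label{eq:holder}
\Eb[|\varphi_x|;X_x(g)>0]\ge c\,Gg(x)/\sqrt{G(g,g)} .
\end{equation}

For (b), take $Y_x=|\varphi_x|$ if $d(x)<20$. Otherwise, multiply $|\varphi_x|$ by the indicator that $\Cc_x$ leaves $Q^*(x)$ and that a loop in $Q^*(x)\setminus Q(x)$ surrounds $Q(x)$. Such a loop exists with probability bounded below \cite[Lemma 4.6]{BGNQ}. Conclude by FKG and \eqref{eq:holder}, with $g$ uniform on $B_{d(x)/3}(x)\setminus Q^*(x)$.

For (c), the excursions in (I4) hit the vertex set of $\Cc$ with probability $1-e^{-\Capa_h(\Cc)/2}$. Averaging over the signs of the other clusters, we see that the $(2m+1)$-th moment of a Gaussian variable with mean $\langle g,h\rangle$ and variance $G(g,g)$ is at least
\[
\Eb\sum_\Cc X_\Cc(g)^{2m+1}\big(1-e^{-\Capa_h(\Cc)/2}\big).
\]
This proves the second bound. For the first, take $m=0$ and $g=\delta_x$, and replace $h$ by $h/\sqrt t$.
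\end{proof}

We refer to the use of (b) together with FKG as \emph{gluing}. Gluing and (a) give
\begin{equation}\label{eq:box}
\Pb[Q(x)\lr Q(y)]\le C\wh G(x,y),\qquad \Eb[|\varphi_x|;x\lr Q(y)]\asymp\wh G(x,y)\quad(x\notin Q^*(y)),
\end{equation}
the lower bound being \eqref{eq:holder}. Consequently, two given paths are connected with probability at most $C\sum\wh G(y,y')$, where $y,y'\in\Wc$ range over the boxes visited by the first and the second path. Summing \eqref{eq:box} by means of \eqref{eq:G2} also gives
\begin{equation}\label{eq:escape}
\Eb[|\varphi_x|;x\lr\partial B_r(x)]\le CN(d(x)/r)^c\qquad(r\ge2d(x)).
\end{equation}

We will apply (c) in two ways. Both use the fact that a function which takes the value $0$ and a value at least $c$ on some $\partial B_r(y)$ has energy at least $c'/r$ there. First, a cluster containing two points at $j$-distance at least $J\ge C$ has $\Capa_1\ge cJ$; to see this, use squares around a point of $D^c$ closest to the pair. Hence
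\begin{equation}\label{eq:apriori}
\Eb\big[|\varphi_x|;\ j(x,v)\ge J\text{ for some }v\in\Cc_x\cap D\big]\le C/\sqrt J .
\end{equation}
Second, for $y\in D^c$ and $k\le n/1000$, let $h_{y,k}(x)=P_x[\omega(\tau_D)\in B_{4k}(y)]$. This function is at least $c$ on $B_{3k}(y)$. Therefore
\begin{equation}\label{eq:cross}
\Capa_{h_{y,k}}(\Cc)\ge c\quad\text{if $\Cc$ crosses }B_{2k}(y)\setminus B_k(y).
\end{equation}
If $d\le\delta k$ all along some crossing, with $\delta$ small, the bound improves to $c/\delta$. Indeed, we can then find $c/\delta$ disjoint annuli of size $\delta k$, each crossed by both $\Cc$ and $D^c$.

\section{Touching the boundary: Proof of Theorem~\ref{thm:touch}}

Let $D$ be $n$-regular and let $b:D\to[0,\infty)$, which we call the \emph{source}. Put $X_x=X_x(b)$, $f(t)=1-e^{-t}$, and
\[
\Phi(x)=\Phi^b(x)=\Eb[|\varphi_x|f(X_x)].
\]
We write $\Phi_V$ for the same quantity in a smaller domain $V$. It is increasing in $b$ and in $V$. Also $\Phi^{b+b'}\le\Phi^b+Gb'$ and $\Phi\le C\sqrt N$. For $A\subset D$, the function $\Phi^A(x)=\Eb[|\varphi_x|;x\lr A]$ is the increasing limit of $\Phi^{s\ind_A}$ as $s\to\infty$. Our upper bounds are uniform in the size of $b$, so they apply to $\Phi^A$.

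\subsection{An equation for $\Phi$}

Let $q(t)=f(t)/t=\int_0^1e^{-ut}du$ and $\mu_x=\sum_vb(v)\mu_{x,v}$. By (I3), $\Phi(x)$ is the total mass of
\[
\nu_x(d\omega)=\Eb[q(X(\omega))]\,\mu_x(d\omega),
\]
where $X(\omega)$ is the value of $X_x$ once $\omega$ is added to the soup. Cut a path at a stopping time $\tau$ into $\omega'$ and $\omega''$. Since $q$ decreases, on the paths that reach $\tau$ we have
\begin{equation}\label{eq:nu-up}
\nu_x(d\omega)\le P_x(d\omega')\,\nu_{\omega'(\tau)}(d\omega'').
\end{equation}
In particular, $\Phi$ is subharmonic off the support of $b$. The same holds in any open $V\subset\wt D$.

For a reverse bound, suppose that $b=0$ on $\overline U$ and $\tau=\tau_U$. Let $X(U)$ be the sum of $X_\Cc(b)$ over the clusters meeting $\overline U$, and let $\Psi(U)=\Eb[f(X(U))]$. We have $X(\omega)\le X(\omega'')+X(U)$ and $q(s+t)\ge q(s)e^{-t}$. So FKG gives
\begin{equation}\label{eq:nu-low}
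\nu_x(d\omega)\ge(1-\Psi(U))\,P_x(d\omega')\,\nu_{\omega'(\tau)}(d\omega'').
\end{equation}

\begin{lemma}\label{lem:pde}
Let $m_2(x)=\Eb[|\varphi_x|X_x^2]$. For every $x\in D$,
\begin{align*}
-\Delta\Phi(x)&=b(x)\Eb[e^{-X_x}]-\sum_{y\sim x}\Eb\big[|\varphi_y|f(X_x)f(X_y);\,x\nlr y\big],\\
-\Delta m_2(x)&=2b(x)\Eb[X_x]+2\sum_{y\sim x}\Eb\big[|\varphi_y|X_xX_y;\,x\nlr y\big].
\end{align*}
\end{lemma}

\begin{proof}
Extend $f$ from $[0,\infty)$ to an odd function, and set $S=\sum_\Cc f\big(\sum_{v\in\Cc\cap D}b(v)\varphi_v\big)$. By sign symmetry, $\Phi(x)=\Eb[\varphi_xS]$. By (I1), $\overline S=\Eb[S\mid\varphi|_D]$ is a locally Lipschitz function of $\varphi|_D$, with gradient of polynomial growth. Gaussian integration by parts gives $-\Delta\Phi(x)=\Eb[\partial\overline S/\partial\varphi_x]$.

Differentiating $f$ yields the first term. It remains to differentiate the probability that the edge $xy$ is open. This derivative equals $2\varphi_y\ind_{\{\varphi_x\varphi_y>0\}}$ times the probability that the edge is closed. Opening the edge changes $S$ only if $x\nlr y$, and then by the common sign times
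\[
f(X_x+X_y)-f(X_x)-f(X_y)=-f(X_x)f(X_y).
\]
On $\{x\nlr y\}$ the two signs agree with probability $1/2$, which cancels the factor $2$. This proves the first identity. For the second, use $t|t|$ in place of $f$.
\end{proof}

We next express these sums through two paths. For an edge $xy$, let $e_t$ be its point at distance $t$ from $x$. For paths $\omega_1$ from $x$ and $\omega_2$ from $y$, define
\[
\kappa_U(\omega_1,\omega_2)=\int_0^1\frac{dt}t\,\Pb\big[\omega_1,\omega_2\text{ avoid }e_t\text{ and are not connected by the loops in }\wt U\setminus\{e_t\}\big].
\]
Paths that intersect count as connected. Set
\[
\Pi_U(x)=\sum_{y\sim x}E_x\otimes E_y\big[\kappa_U(\omega_1^U,\omega_2^U)\big],\qquad\sigma(x)=\sqrt{\log d(x)} .
\]
The function $\kappa_U$ decreases when $U$ grows or the paths are extended. Hence $\Pi_U$ decreases in $U$.

\begin{lemma}\label{lem:paths}
Suppose that $U\subset D$ contains $x$ and its neighbors, and that $b=0$ on $U$. As $d(x)\to\infty$,
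\begin{gather}
(1-o(1))\sum_{y\sim x}\iint\kappa_D\,d\nu_x\,d\nu_y\le\sigma(x)\Delta\Phi(x)\le(1+o(1))\,\Pi_U(x)\max_{\overline U}\Phi^2,\label{eq:UL}\\
-\sigma(x)\Delta m_2(x)=(2+o(1))\sum_{y\sim x}\iint\kappa_D\,d\mu_x\,d\mu_y .\label{eq:lin}
\end{gather}
\end{lemma}

\begin{proof}
Given the field off the open edge $xy$, the field on it is a Brownian bridge. The density of its first zero at $e_t$ is $|\varphi_x|/t$ times the conditional density of $\varphi_{e_t}$ at $0$. So, with $V=\wt D\setminus\{e_t\}$,
\[
\Eb\big[|\varphi_y|f(X_x)f(X_y);x\nlr y\big]=\int_0^1\frac{I_t\,dt}{t\sqrt{2\pi G(e_t,e_t)}},\qquad I_t=\Eb_V\big[|\varphi_x\varphi_y|f(X_x)f(X_y);x\nlr y\big].
\]
The square root is $(1+o(1))\sigma(x)$. Apply (I3) to $y$ in the complement of $\Cc_x$, and then to $x$. This gives
\[
I_t=\iint_{\omega_1,\omega_2\subset V}\Eb_V\big[q(X(\omega_1))\,q(X(\omega_2));\,\omega_1\nlr\omega_2\big]\,d\mu_x\,d\mu_y .
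\]
The three factors are decreasing functions of the soup, and $\Eb_V[q(X(\omega))]\ge\Eb[q(X(\omega))]$. Thus FKG proves the lower bound in \eqref{eq:UL}. The same computation without $q$ proves \eqref{eq:lin}.

For the upper bound, let $\overline\Phi=\max_{\overline U}\Phi$. By \eqref{eq:nu-up} and $\Phi_{V'}\le\Phi$, every open $V'\subset\wt D$ and every $v\in U$ satisfy
\[
\Phi_{V'}(v)\le\overline\Phi\,P_v[\omega^U\subset V'].
\]
Use this first at $y$, in the complement of $\Cc_x$ in $V$. Then fix $\omega_2^U$ and use it at $x$, in the complement of $\omega_2^U$ and the clusters that meet it. We find that $I_t$ is at most $\overline\Phi^2$ times the probability that $\omega_1^U$ and $\omega_2^U$ avoid $e_t$ and are not connected in $V$. Discarding the loops that leave $\wt U$ finishes the proof.
\end{proof}

\subsection{The constant $\gamma$}

Let $D$ be simple. Remove from the plane the vertices of $D^c$ and the edges between them. Each remaining component is simply connected. Let $\rho(x)$ be the conformal radius at $x\in D$ of its component, so that $\rho\asymp d$. Given $z\in D$, let $\chi$ map the unit disc $\D$ conformally onto the component of $z$, with $\chi(0)=z$, and put
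\[
U_L=\chi\big((1-2^{-L})\D\big)\cap\Z^2\qquad(L\ge1).
\]
Consider a sequence of pairs $(D,z)$ with $d(z)\to\infty$. By Koebe's theorem, after centering and rescaling by a power of two comparable to $d(z)$, the maps $\chi$ converge locally uniformly along subsequences. Then each $U_L$ approximates an analytic Jordan domain.

\begin{lemma}\label{lem:kernel}
We have $\Pi_{B_r}(0)\le C\sqrt{\log r}/r^2$ for large $r$. Moreover, there are constants $t_L\downarrow t_*\in(0,\infty)$ such that, for $L\ge3$ and along any sequence as above, all limit points of
\begin{equation}\label{eq:avg}
\frac1{\sigma(z)}\sum_xG_{U_1}(z,x)\,\Pi_{U_L}(x)
\end{equation}
lie in $[t_L,t_{L-1}]$.
\end{lemma}

\begin{proof}
Let $\overline U\subset V$ with $V$ simple. Work in $V$, and take as source the equilibrium measure $g$ of $\overline U$, which vanishes on $U$. For $x\in U$, the measure $\mu_x$ is the law of $\omega^V$ stopped at its last visit to $\overline U$. This path contains $\omega^U$. So the sum $\wh\Pi(x)=\sum_{y\sim x}\iint\kappa_V\,d\mu_x\,d\mu_y$ satisfies
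\begin{equation}\label{eq:sandwich}
\Pi_V\le\wh\Pi\le\Pi_U .
\end{equation}
Define $T(f_1,f_2,f_3)=\Eb\sum_\Cc X_\Cc(f_1)X_\Cc(f_2)X_\Cc(f_3)$. For $\psi\ge0$ supported well inside $U$, summation by parts and \eqref{eq:lin} give
\begin{equation}\label{eq:T}
\sum_x\psi(x)\wh\Pi(x)/\sigma(x)=\big(\tfrac12+o(1)\big)\,T(-\Delta\psi,g,g).
\end{equation}
By sign symmetry, $\Eb\sum_\Cc X_\Cc(f_i)^2=G(f_i,f_i)$ and $\Eb(\sum_\Cc X_\Cc(f_i)^2)^2\le3G(f_i,f_i)^2$. Hence
\begin{equation}\label{eq:Tbound}
|T(f_1,f_2,f_3)|\le C\prod_iG(f_i,f_i)^{1/2}.
\end{equation}

Take $U=B_r$ and $V=B_{2r}$. Let $\psi$ have bounded energy, equal $1$ on $B_{r/4}$ and vanish outside $B_{r/2}$. Then \eqref{eq:T} is bounded, and $\wh\Pi(x)\ge\Pi_{B_{3r}}(0)$ on the support of $\psi$. This proves the first assertion.

Next take $U=U_L$ and $V=U_{L+1}$, and pass to a subsequence along which $\chi$ converges. Suppose first that the $f_i$ discretize smooth compactly supported functions. Order the clusters by size. By (I5), the sequence $(X_\Cc(f_i))_\Cc$ converges coordinatewise in probability. Its squared norm in $L^2(\Pb;\ell^2)$ is $G(f_i,f_i)$, which converges to the corresponding continuum norm. The sequence therefore converges in $L^2(\Pb;\ell^2)$. It is also bounded in $L^4(\Pb;\ell^2)$, so $T(f_1,f_2,f_3)$ converges to its continuum analog.

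Discrete Green's functions and capacities converge, so $g$ can be approximated by such smooth functions in the norm $G(\cdot,\cdot)^{1/2}$. By \eqref{eq:Tbound}, the convergence extends to $g$. Now let $\psi=\psi_0\circ\chi^{-1}$, with $\psi_0\ge0$ smooth and compactly supported in $\frac12\D$. By conformal invariance, the limit of \eqref{eq:T} depends only on $\psi_0$ and $L$. Since $\wh\Pi/\sigma\le Cd(z)^{-2}$ on $U_1$, we may let $\psi_0$ tend in $L^1$ to the Green's function of $\frac12\D$. Thus $\sigma(z)^{-1}\sum_xG_{U_1}(z,x)\wh\Pi(x)$ has a universal limit $t_L$. The claim about \eqref{eq:avg} and the monotonicity of $t_L$ follow from \eqref{eq:sandwich}.

Finally, suppose that $t_*=0$. Take $D=B_n$ and $z=0$. Since $\Pi_{U_L}(x)\ge\Pi_{B_{2n}}(0)$, we get $\Pi_{B_r}(0)=o(\sqrt{\log r}/r^2)$. Use the source $b_1$. By \eqref{eq:lin}, $-\Delta m_2(x)=o(d(x)^{-2})$ as $d(x)\to\infty$. Also $-\Delta m_2\le C$ everywhere, by Lemma~\ref{lem:pde}: indeed, $\Eb[X_x]\le C\Eb[|\varphi_x|X_x]\le C$ by FKG, and $\Eb[|\varphi_y|X_y\mid\Cc_x]\le C$ on $\{x\nlr y\}$. Now \eqref{eq:G2} gives $m_2(0)=o(N)$.

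On the other hand, take $v,v'$ in the middle half of the bottom side of $B_n$, with $20\le r=|v-v'|\le n/2$. Let $y$ lie at height $r$ above $v$. By gluing at $y$ and \eqref{eq:box},
\[
\Eb\big[|\varphi_0\varphi_v\varphi_{v'}|;\,v,v'\in\Cc_0\big]\ge c\,\wh G(0,y)\wh G(v,y)\wh G(v',y)\ge\frac c{nr}.
\]
Summing over $v,v'$ gives $m_2(0)\ge cN$, a contradiction.
\end{proof}

We define $\gamma=t_*/\log(4/3)$.

\subsection{A comparison principle}

\begin{lemma}\label{lem:step}
Consider a sequence of simple domains, points $z$ and sources $b$. Assume that $d(z)\to\infty$, that $0<\Phi(z)\to0$, and that $b$ is supported in $\{d\le o(d(z))\}$. Let
\[
\Theta=\big(E_z[\Phi(\omega(\tau_{U_1}))]-\Phi(z)\big)/\Phi(z)^2 .
\]
\begin{enumerate}[(i)]
\item If $\Phi\ge(1-o(1))\Phi(z)$ on each $U_L$, then $\limsup\Theta\le t_*$.
\item If $\Phi\le(1+o(1))\Phi(z)$ on each $U_L$, and $\Phi(x)\le C\Phi(z)(1+j(z,x))^{20}$ on $D$, then $\liminf\Theta\ge t_*$.
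\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b=0$ on $Q^*(x)$. Gluing gives $\Psi(U)\le C\Phi(x)$ whenever $\overline U\subset Q(x)$. If $\Phi(x)$ is small, \eqref{eq:nu-up} and \eqref{eq:nu-low} then place $\Phi$ within a factor $2$ of a harmonic function near $x$. So $\Phi\le C\Phi(x)$ on $B_{d(x)/50}(x)$. Chaining this bound, we get $\Phi\le C_L\Phi(z)$ on $U_L$, and hence $\Psi(U_L)\to0$ for every $L$. Thus on $U_L$, the function $\Phi$ is $1+o(1)$ times a harmonic function. In both cases, the one-sided hypothesis and the Harnack inequality imply that $\Phi/\Phi(z)\to1$ uniformly on each $U_L$.

We have $\Theta\,\Phi(z)^2=\sum_xG_{U_1}(z,x)\Delta\Phi(x)$. So (i) follows from \eqref{eq:UL} and Lemma~\ref{lem:kernel}.

For (ii), we must control connections created outside $U_L$. Let $W$ be the component of $z$ in $\{j(z,\cdot)\le J\}$. Take $J$ large and then $L$ large, so that $\overline U_2\subset W$ and $\overline W\subset U_L$. Let $\eta_i$ be the part of $\omega_i$ after $\tau_{U_2}$. Define three events:
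\begin{itemize}
\item $\Bc_0$: a cluster joins $\overline W$ to $\overline U_L\setminus U_L$;
\item $\Bc_i$, for $i=1,2$: the part of $\omega_i$ after $\tau_W$ meets, or is connected to, $\overline U_2\cup\eta_{3-i}$.
\end{itemize}
If the event in $\kappa_{U_L}(\omega_1^{U_L},\omega_2^{U_L})$ occurs and the one in $\kappa_D(\omega_1,\omega_2)$ fails, then $\Bc=\Bc_0\cup\Bc_1\cup\Bc_2$ occurs. The event $\Bc$ does not depend on the loops contained in $\wt U_2$. Therefore, for $x\in U_1$,
\begin{equation}\label{eq:split}
\kappa_D(\omega_1,\omega_2)\ge\kappa_{U_L}(\omega_1^{U_L},\omega_2^{U_L})-\kappa_{U_2}(\omega_1^{U_2},\omega_2^{U_2})\,\Pb[\Bc].
\end{equation}
Integrate against $\nu_x\otimes\nu_y$ and sum over $y\sim x$. By \eqref{eq:nu-low}, the first term gives at least $(1-o(1))\Phi(z)^2\Pi_{U_L}(x)$. By \eqref{eq:nu-up}, the second gives at most
\[
\Pi_{U_2}(x)\max_{v_1,v_2\in\overline U_2}\iint\Pb[\Bc]\,\nu_{v_1}(d\eta_1)\,\nu_{v_2}(d\eta_2).
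\]

The event $\Bc_0$ contributes at most $C\Phi(z)^2\Pb[\Bc_0]$ to this integral. For fixed $J$, the set $\overline W$ is covered by boundedly many boxes $Q(y)$. So gluing and \eqref{eq:apriori} show that $\limsup\Pb[\Bc_0]$ tends to $0$ as $L\to\infty$.

For $\Bc_1$ and $\Bc_2$, put $\Upsilon(y)=(1+j(z,y))^{20}$. By \eqref{eq:nu-up} and the growth hypothesis, the $\nu_v$-mass of the paths that visit $Q(y)$ is at most $C\Phi(z)\Upsilon(y)\wh G(v,y)$. By \eqref{eq:box}, these two events contribute at most
\[
C\Phi(z)^2\max_{v\in\overline W\setminus W}\ \sum_{y,y'\in\Wc}\wh G(v,y)\Upsilon(y)\,\wh G(y,y')\,\Upsilon(y')\wh G(y',z)\le C\Phi(z)^2e^{-cJ}.
\]
Here we used \eqref{eq:G1} and then \eqref{eq:conv} twice. Insert these bounds in \eqref{eq:UL} and apply Lemma~\ref{lem:kernel}. Letting $L\to\infty$ and then $J\to\infty$ proves (ii).
\end{proof}

\begin{proposition}\label{prop:flow}
The following hold as $n\to\infty$, uniformly over simple $D\subset B_n$ and $1\le k\le\sqrt n$.
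\begin{enumerate}[(i)]
\item Let $b$ be supported in $\{d\le k\}$. Suppose that $\Phi\le w$ on $\{d\ge ke^{N^{1/4}}\}$, where $N^{-2}\le w\le N^{-1/10}$. Then, on this set,
\[
1/\Phi(x)\ge1/w+\gamma\log(d(x)/k)-o(N).
\]
\item Let $b=sb_k$ with $0<s\le N^{-1/2}$. Then, for $d(x)\ge k\log N$,
\[
1/\Phi(x)\le C/s+\gamma\log(d(x)/k)+o(N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\log\rho(\chi(\zeta))=\log(1-|\zeta|^2)+\log|\chi'(\zeta)|$, and the last term is harmonic. So $E_z[\log\rho(\omega(\tau_{U_1}))]-\log\rho(z)\to-\log(4/3)$ as $d(z)\to\infty$. Let $a>0$, and let $u$ be such that $1/u-a\log\rho$ is constant. If $0<u(z)\to0$, then $u/u(z)\to1$ on each $U_L$, and
\begin{equation}\label{eq:barrier}
E_z[u(\omega(\tau_{U_1}))]-u(z)=\big(a\log(4/3)+o(1)\big)u(z)^2 .
\end{equation}

(i) Fix $a<\gamma$. Put $r=ke^{N^{1/4}}$, $r'=re^{N^{1/4}}$ and $u=(1/w+a\log_+(\rho/r'))^{-1}$. Suppose that, along a sequence, the maximum $\lambda$ of $\Phi/u$ on $\{d\ge r\}$ exceeds $1$, and let $z$ attain it. Then $\rho(z)>r'$. Replacing $\log_+$ by $\log$ increases $u$ on each $U_L$ and does not change $u(z)$. So \eqref{eq:barrier} and $\lambda>1$ give $\limsup\Theta\le a\log(4/3)<t_*$.

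We check that Lemma~\ref{lem:step}(ii) applies. If $d(x)\ge r$, then $\Phi(x)/\Phi(z)\le u(x)/u(z)\le C(1+j(z,x))$. If $d(x)<r$, then $j(z,x)\ge N^{1/4}-C$, while $\Phi(x)\le C\sqrt N$ and $\Phi(z)\ge N^{-3}$. So the growth hypothesis holds, and we reach a contradiction. Hence $\Phi\le u$ for large $n$. Now let $a\uparrow\gamma$.

(ii) Put $r=k\log N$, and suppose first that $r\le d(x)\le r\log N$. Let $b'$ be the restriction of $b_k$ to $B_{k\log^3N}(x)$. By \eqref{eq:G2}, $Gb'(x)\asymp1$ and $G(b',b')\le C\log^6N$. Since $f(t)\ge t-t^2/2$, Lemma~\ref{lem:basic}(a) and the Cauchy--Schwarz inequality give
\[
\Phi(x)\ge cs-Cs^2\log^3N\ge w:=c's .
\]
In particular, $\Phi>0$ on $\{d\ge r\}$. Fix $a>\gamma$, and let $u=(1/w+a\log(C\rho/r))^{-1}$, with $C$ chosen so that $u\le w$ on $\{d\ge r\}$. Suppose that the minimum of $\Phi/u$ on this set is less than $1$, and let $z$ attain it. Then $d(z)>r\log N$. By \eqref{eq:barrier}, $\liminf\Theta\ge a\log(4/3)>t_*$, which contradicts Lemma~\ref{lem:step}(i). Hence $\Phi\ge u$ for large $n$. Now let $a\downarrow\gamma$.
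\end{proof}

We transfer this to regular domains, and to sources that occupy only part of the boundary. Let $n'=ne^{-\sqrt N}$, and let $\tau'$ be the hitting time of $\{d=n'\}$.

\begin{corollary}\label{cor:regular}
Fix $\eta>0$. The following hold as $n\to\infty$, uniformly over $n$-regular $D$ and $1\le k\le\sqrt n$.
\begin{enumerate}[(i)]
\item Under the hypotheses of Proposition~\ref{prop:flow}(i), if $d(x)\ge kn^\eta$, then
\[
\Phi(x)\le\big(1/w+\gamma\log(d(x)/k)\big)^{-1}+o(1/N).
\]
For $b$ supported in $\{d\le k\}$, these hypotheses always hold with $w=N^{-1/10}$.
\item If $d(x)=n'$ and $b\ge sb_k$ on $B_{\eta n}(x)$, with $0<s\le N^{-1/2}$, then
\[
\Phi(x)\ge\big(C/s+\gamma\log(n/k)\big)^{-1}-o(1/N).
\]
\item If $b$ is supported in $\{d\le\sqrt n\}$ and $d(z)\ge\eta n$, then $\Phi(z)=E_z[\Phi(\omega(\tau'))]+o(1/N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $d(x)\le n'$ and $n''=ne^{-\sqrt N/2}$. The domain $D_x=D\cap B_{n''}(x)$ is simple. By \eqref{eq:escape},
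\[
\Phi_{D_x}(x)\le\Phi(x)\le\Phi_{D_x}(x)+o(1/N).
\]
This gives (i) when $d(x)\le n'$, and subharmonicity extends it to $d(x)>n'$. The last claim in (i) follows from \eqref{eq:apriori}.

For (ii), the functions $b_k$ of the domains $D$ and $D_x$ agree on $B_{n''/2}(x)$. By \eqref{eq:G2} and $\Phi^{b+b'}\le\Phi^b+Gb'$, the rest of the source $sb_k$ of $D_x$ contributes $o(1/N)$ at $x$. Now apply Proposition~\ref{prop:flow}(ii) in $D_x$.

For (iii), part (i), \eqref{eq:UL} and Lemma~\ref{lem:kernel} give $0\le\Delta\Phi(x)\le C(Nd(x))^{-2}$ when $d(x)\ge n'$. This region has $O(\sqrt N)$ dyadic layers. By \eqref{eq:G2}, the error is $O(N^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
Fix $c>0$. Apply Corollary~\ref{cor:regular} with $k=1$, using (i) for the upper bound, and (ii) and (iii) for the lower bound. Uniformly over $n$-regular $D$ and $d(z)\ge\eta n$, we get
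\begin{equation}\label{eq:universal}
\frac{1-o(1)}{\gamma N}\le\Phi^{cN^{-2/3}b_1}(z)\le\Phi^\partial(z)\le\frac{1+o(1)}{\gamma N}.
\end{equation}
This contains the theorem.
\end{proof}

\section{Discrete clusters near the boundary}

In this section $D$ is $n$-regular and $d(z)\ge\eta n$. Constants may depend on $\eta$. Let $Z$ be the number of $x\in k\Z^2$ such that $B_{5k}(x)$ meets both $D^c$ and a discrete cluster that meets $Q(z)$. For $\Gamma\subset D^c$, let $Z^\Gamma$ count only those $x$ within distance $\eta n$ of $\Gamma$.

\begin{proposition}\label{prop:count}
Fix $\eps,\eta\in(0,1)$, and then $\theta>0$ small enough. If $n\to\infty$ and $\log k/\log n\to\theta$, then, uniformly in $D$, $z$ and $\Gamma$:
\begin{enumerate}[(i)]
\item $\Eb[Z]\le\theta^{2-\eps}+o(1)$;
\item if $P_z[\omega(\tau_D)\in\Gamma]\ge\eta$, then $\Eb[Z^\Gamma]\ge\theta^{2+\eps}-o(1)$.
\end{enumerate}
\end{proposition}

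The next lemma links the two models. For $A\subset D$, let $\Ec(A)$ be the event that a discrete cluster meets both $A$ and $Q(z)$. Let $Q'=B_{d(z)/40}(z)$ and
\[
R_x(A)=\Eb\big[|\varphi_x|;\ x\lr A,\ \Ec(A)\big].
\]

\begin{lemma}\label{lem:key}
Let $\partial\subset A\subset\{d\le\sqrt n\}$, and suppose that every component of $A$ is adjacent to $D^c$. Uniformly in $A$ and $x\in Q'$,
\[
R_x(A)=\Phi^A(x)-\frac1{\gamma N}+o(1/N).
\]
In particular, $R_x(\partial)=o(1/N)$.
\end{lemma}

\begin{proof}
By gluing and Corollary~\ref{cor:regular}(i),
\begin{equation}\label{eq:rare}
\Pb[\Ec(A)]\le\Pb[A\lr Q(z)]\le C\Phi^A(z)\le C/N .
\end{equation}
Let $K$ be the union of $A$ and the discrete clusters that meet it. Condition on $K$ and on the loops of $\Lc_D$ in $K$, and suppose that $\Ec(A)$ fails. Then $D'=D\setminus K$ is $n$-regular, and $x$ is at distance at least $cn$ from its complement.

By (I2), the values of $|\varphi|$ and the open edges inside $D'$ are those of a soup in $D'$. Let $\Cc'$ be the cluster of $x$ for that soup, and let $t_v=\sum_{y\sim v,\,y\in\Cc'}|\varphi_y|$ for $v\in K$. We have $x\lr A$ exactly when some edge between $\Cc'$ and $K$ is open. By (I2) again, given the configuration in $D'$, this has probability
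\[
1-\prod_{v\in K}\Eb\big[e^{-|\varphi_v|t_v}\big]\ \ge\ 1-\exp\Big(-c\sum_{v\in K}t_v\wedge1\Big).
\]

Let $\partial'$ be the set of vertices of $D'$ with a neighbor outside $D'$. Since $A\supset\partial$, each of them is adjacent to $K$. The probability above vanishes unless $\Cc'$ meets $\partial'$. Moreover, the field in $D'$ has variance at most $1$ on $\partial'$. So $\max_{\partial'}|\varphi|\le N^{2/3}$, except with probability $Cn^2e^{-N^{4/3}/2}$. On this event, the probability above is at least $f(c'N^{-2/3}X_{\Cc'}(\ind_{\partial'}))$.

Now \eqref{eq:universal}, applied in $D'$, shows that the conditional expectation of $|\varphi_x|\ind_{\{x\lr A\}}$ is $(1+o(1))/(\gamma N)$. Together with \eqref{eq:rare}, this proves the lemma.
\end{proof}

For $y\in\Wc_k$, let $y^*$ be a nearest point of $D^c$. Put $S(y)=B_{3k}(y^*)$, which contains $Q(y)$, and $h_y=h_{y^*,3k}$. By bounded overlap, $\sum_{y\in\Wc_k}h_y\le C$. In both proofs below, we declare points of $\Wc_k$ \emph{active} with probability $p$, independently of each other and of the soup. We then set
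\[
A'=D\cap\bigcup_{y\text{ active}}S(y),\qquad A=A'\cup\partial .
\]
The set $A$ lies in $\{d\le6k\}$, and Lemma~\ref{lem:key} applies to it.

\begin{proof}[Proof of Proposition~\ref{prop:count}(i)]
Let $Z_k$ be the number of $y\in\Wc_k$ such that a discrete cluster meets $Q(y)$ and $Q(z)$. We first show that
\begin{equation}\label{eq:Zk}
\Eb[Z_k]\le C\theta^2+o(1).
\end{equation}

Take $p=\theta^2/N$. If $d(x)\ge6ke^{N^{1/4}}$, then $h_y(x)\le Ce^{-cN^{1/4}}$ for each $y$. By a Chernoff bound and a union bound over $x$, with probability $1-o(1/N)$ we have $\sum_{y\text{ active}}h_y(x)\le Cp$ for all such $x$. In that case, \eqref{eq:cross}, Lemma~\ref{lem:basic}(c) and Corollary~\ref{cor:regular}(i) give, for all such $x$,
\[
\Phi^A(x)\le\Phi^\partial(x)+Cp\le w:=\frac1{\gamma\theta N}+C'p .
\]
Since $1/w\ge\gamma\theta N-C\theta^2N^2p$, a second use of Corollary~\ref{cor:regular}(i) yields
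\[
\Phi^A(z)\le\frac1{\gamma N}+C\theta^2p+o(1/N).
\]
Gluing gives $\Pb[\Ec(A)]\le CR_z(A)$. So Lemma~\ref{lem:key}, averaged over the active set, implies
\begin{equation}\label{eq:incl}
p\,\Eb[Z_k]-p^2\,\Eb[Z_k^2]\le\Eb\big[1-(1-p)^{Z_k}\big]\le C\theta^2p+o(1/N).
\end{equation}

We bound the second moment on the metric graph. For $y\in\Wc_k$, the $\mu_{z,y}$-mass of the paths visiting $Q(v)$ is at most $C\wh G(z,v)\wh G(v,y)$. By gluing at $z$ and $y$, followed by (I3), \eqref{eq:box} and \eqref{eq:G2},
\[
\Eb[Z_k^2]\le C\sum_{y,y'\in\Wc_k}\int\mu_{z,y}(d\omega)\,\Pb[\omega\lr Q(y')]\le C\sum_{v\in\Wc}\wh G(z,v)\Big(\sum_{y\in\Wc_k}\wh G(v,y)\Big)^2\le CN .
\]
With \eqref{eq:incl}, this proves \eqref{eq:Zk}.

To pass to $Z$, let $\delta=\theta^4$. A box counted by $Z$ lies in $B_{10k}(y)$ for some $y\in D^c$, and its discrete cluster crosses $B_{20k}(y)\setminus B_{10k}(y)$. There are two cases. If $d\le\delta k$ along some crossing, use gluing at $z$, the improved form of \eqref{eq:cross}, and Lemma~\ref{lem:basic}(c). These bound the probability by $C\sqrt\delta\,h_{y,10k}(z)$, and the sum over all boxes by $C\sqrt\delta$. Otherwise, the discrete cluster meets a box $Q(y')$ within distance $Ck$, where $y'\in\Wc_{k'}$ for a dyadic $k'\in[\delta k/2,40k]$. Each $y'$ arises from boundedly many boxes. Applying \eqref{eq:Zk} to each $k'$, we get $\Eb[Z]\le C\theta^2\log(1/\theta)+o(1)$.
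\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}(ii)]
Let $s=C_1/(\theta N)$, with $C_1$ so large that the term $C/s$ in Corollary~\ref{cor:regular}(ii) is at most $\gamma\theta N/2$. Let $b$ be the restriction of $sb_k$ to the $(\eta n/4)$-neighborhood of $\Gamma$.

By Corollary~\ref{cor:regular}(ii), $\Phi^{b+b_1}\ge(1-o(1))/(\gamma N)$ on $\{d=n'\}$. At the points of this set within distance $\eta n/10$ of $\Gamma$, the bound improves to $(1+\theta/2-o(1))/(\gamma N)$. A walk from $x\in Q'$ is at such a point at time $\tau'$ with probability at least $c$. Thus Corollary~\ref{cor:regular}(iii) gives
\begin{equation}\label{eq:excess}
\Phi^{b+b_1}(x)\ge\frac1{\gamma N}+\frac{c\theta}N\qquad(x\in Q').
\end{equation}

Only the points $y\in\Wc_k$ within distance $\eta n/2$ of $\Gamma$ may now be active, and sums over $y$ run over these points. We have $b\le C_2s\sum_yg_y$. Set
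\[
M=\theta^{-\eps/3},\qquad p=1-e^{-C_2sM}\le\frac{CM}{\theta N},
\]
and fix an integer $m$ with $(2m-1)\eps/3>2$. Given the soup, the probability that $x\lr A$ is at least
\[
f\Big(X_x(b_1)+C_2s\sum_yX_x(g_y)\wedge M\Big)\ge f\big(X_x(b+b_1)\big)-C_2sM^{-2m}\sum_yX_x(g_y)^{2m+1}.
\]
Multiply by $|\varphi_x|$ and take expectations. By Lemma~\ref{lem:basic}(a) and \eqref{eq:G2}, the last term contributes at most $C_msM^{-2m}$, which is much smaller than $\theta/N$ for small $\theta$. So \eqref{eq:excess} and Lemma~\ref{lem:key} show that the mean of $R_x(A)$ over the active set is at least $c\theta/N$.

We now bound $R_x(A)$ from above. Let $\Uc$ be the event that exactly one cluster meets both $A$ and $Q(z)$. Given $\Cc_x$, another such cluster exists with probability at most $C/N$, by \eqref{eq:rare}. So the complement of $\Uc$ contributes $O(N^{-2})$ to $R_x(A)$. On $\Uc\cap\{x\lr A\}$, the event $\Ec(\partial)$ forces $x\lr\partial$, and $\Ec(A')$ forces $x\lr A'$. Since $R_x(\partial)=o(1/N)$,
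\[
R_x(A)\le\Eb\big[|\varphi_x|;\ x\lr A',\ \Ec(A'),\ \Uc\big]+o(1/N).
\]
Average over $x$ with respect to the uniform measure $g$ on $Q'$. On $\Uc$, at most one cluster contributes. Splitting according to whether its mass $X_\Cc(g)$ exceeds $M$, we bound the first term by
\[
M\,\Pb[\Ec(A')]+M^{-2m}\,\Eb\sum_{\Cc\text{ meets }A'}X_\Cc(g)^{2m+1}\le M\,\Pb[\Ec(A')]+C_mM^{-2m}\sum_{y\text{ active}}\langle g,h_y\rangle .
\]
The inequality uses \eqref{eq:cross} and Lemma~\ref{lem:basic}(c). Each $S(y)$ lies in a box $B_{5k}(x)$ with $x\in k\Z^2$, and each such box is used boundedly often. Averaging over the active set, we obtain
\[
\frac{c\theta}N\le CMp\,\Eb[Z^\Gamma]+C_mpM^{-2m}+o(1/N).
\]
By the choice of $m$, the second term can be absorbed for small $\theta$. Hence $\Eb[Z^\Gamma]\ge c\,\theta^2/M^2$, which exceeds $\theta^{2+\eps}$.
\end{proof}

\section{Arm events: Proof of Theorem~\ref{thm:main}}\label{sec:arms}

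We first treat the case where $k$ is a small power of $n$, and then iterate. For the half-plane lower bound we use an auxiliary quantity. Let $H_n=B_{n/4}((0,n/2))$, and let $\beta(k,n)$ be the probability that a discrete cluster of $\Lc_{B_n^+}$ meets $H_k$ and $H_n$. Adding a loop around $H_m$, or around $H_{2n}$, and using FKG, we get
\begin{equation}\label{eq:beta}
\beta(k,n)\ge c\,\beta(k,m)\beta(m,n),\qquad\pi_2^+(k,n)\ge c\,\beta(k,2n),
\end{equation}
for $k$ large and $10k\le m\le n/10$.

\begin{proposition}\label{prop:power}
Fix $\eps>0$, and then $\theta>0$ small enough. If $n\to\infty$ and $\log k/\log n\to\theta$, then for large $n$,
\[
\theta^{2+\eps}\le(n/k)^2\pi_4(k,n)\le\theta^{2-\eps},\qquad(n/k)\,\pi_2^+(k,n)\le\theta^{2-\eps},\qquad(n/k)\,\beta(k,n)\ge\theta^{2+\eps}.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bounds up to constants, and with $k$ and $n$ multiplied by fixed factors, since $\eps$ is arbitrary.

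\smallskip\noindent\emph{Upper bound for $\pi_4$.} Let $\Lambda$ be the union of $B_{n/8}$ and the discrete clusters of $\Lc_{B_n}$ that meet it. Given $\Lambda$, the other loops form a RWLS in the $n$-regular domain $D=B_n\setminus\Lambda$. On the event in (T3), we have $\Lambda\subset B_{n/4}$, the box $B_k(x)$ meets $\Lambda$, and a discrete cluster of $\Lc_D$ joins this box to $\partial B_{n/2}$. When $\Lambda\subset B_{n/4}$, the square $\partial B_{n/2}$ is covered by boundedly many boxes $Q(z)$ with $d(z)\ge n/4$. Sum (T3) over $x\in k\Z^2$ and apply Proposition~\ref{prop:count}(i). This gives $(n/k)^2\pi_4(k,n)\le C\theta^{2-\eps}$.

\smallskip\noindent\emph{Upper bound for $\pi_2^+$.} Let $I=[-n/4,n/4]\times\{0\}$. The domain $D=B_{3n}\setminus I$ is $3n$-regular, and it contains $x+B_{2n}^+$ for each $x\in I\cap k\Z^2$. So, with probability at least $\pi_2^+(k,n)$, a discrete cluster of $\Lc_D$ joins $B_k(x)$ to $\partial B_{n/2}$. Sum over $x$ and conclude as before.

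\smallskip\noindent\emph{Lower bound for $\beta$.} Apply Proposition~\ref{prop:count}(ii) with $D=B_n$ and $z=0$, taking $\Gamma=[-n/10,n/10]\times\{-n-1\}$ and $\eta$ small. At most $Cn/k$ boxes can be counted. So one of them, say $B_{5k}(x)$, is joined to $Q(0)$ by a discrete cluster with probability at least $c\,\theta^{2+\eps}k/n$. Translate $x$ to $(0,10k)$. This maps $B_{5k}(x)$ to $H_{20k}$, $Q(0)$ into $H_{3n}$, and $D$ into $B_{3n}^+$. Hence $\beta(20k,3n)\ge c\,\theta^{2+\eps}k/n$.

\smallskip\noindent\emph{Lower bound for $\pi_4$.} Let $I=[-n,-n/2]\times\{0\}$ and $v=(-n/2,0)$. Let $\Lambda$ be the union of $I$ and the discrete clusters of $\Lc_{B_n}$ that meet it. Then $D=B_n\setminus\Lambda$ is simple. Consider the following two independent events:
\begin{itemize}
\item a loop in $B_{n/8}(v)$ surrounds $B_{n/10}(v)$;
\item the loops not contained in $B_{n/8}(v)$ form discrete clusters of diameter at most $n/100$.
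\end{itemize}
By (T4), both hold with probability at least $c$. In that case $\Lambda\subset\{x_1\le-n/4\}$. Moreover, a walk from $z=(n/2,0)$ that follows a thin tube around the axis exits $D$ in $\Gamma=\Lambda\cap\{x_1\ge-0.45n\}$. These two properties are determined by $\Lambda$. When they hold, Proposition~\ref{prop:count}(ii), with a small fixed $\eta$, gives $\Eb[Z^\Gamma\mid\Lambda]\ge c\,\theta^{2+\eps}$.

Let $x$ be counted by $Z^\Gamma$. Then $B_{5k}(x)$ meets a discrete cluster that meets $I$, and another one that meets $Q(z)$. Replace each by the outermost discrete cluster whose filling contains it. The first of these still meets $I$, because $I$ reaches $\partial B_n$. It therefore lies in $\Lambda$, and so it differs from the second. Their fillings are disjoint and both meet $B_{5k}(x)$, so both clusters meet this box. Both also leave $B_{n/100}(x)$. Thus $\Ac_{B_n}(x;5k,n/100)$ occurs. By (T2),
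\[
c\,\theta^{2+\eps}\le C(n/k)^2\,\pi_4(5k,n/100).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$ and a small $\theta_0$. By compactness, there is $n_0$ such that the bounds of Proposition~\ref{prop:power} hold, with $\theta=\log k/\log n$ and with $2\eps$ in place of $\eps$, whenever $n\ge n_0$ and $\theta\in[\theta_0^3,2\theta_0]$.

Suppose first that $k\ge n_0$ and $\theta=\log k/\log n\le\theta_0$. Let $l=\lfloor\log\theta/\log\theta_0\rfloor$, so that $\theta^{1/l}\in[\theta_0^2,\theta_0]$. Choose scales $k=k_0<\dots<k_l=n$ with $\log k_{i-1}/\log k_i=\theta^{1/l}$, up to rounding. Multiply the bounds for consecutive scales, using (T1) and \eqref{eq:beta}. This costs a factor $C^l$, which is at most $\theta^{-\eps}$ if $\theta_0$ is small enough. We obtain \eqref{eq:four} and \eqref{eq:two} in this range, with $3\eps$ in place of $\eps$.

Next let $n^{\theta_0}\le k\le n/2$, with $n$ large. The upper bounds follow from \eqref{eq:old}. For the lower bounds, put $k'=n^{\theta_0^2}$. For $\pi\in\{\pi_4,\pi_2^+\}$, (T1) gives
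\[
\pi(k',n)\le C\,\pi(k',k/4)\,\pi(k,n).
\]
Bound the left-hand side from below by the previous case, and bound $\pi(k',k/4)$ from above by \eqref{eq:old}.

Finally, let $k<n_0$ and let $n$ be large. Then $\pi(k,n)$ is comparable to $\pi(2n_0,n)$, with constants depending on $n_0$. For $\pi_4$ this is (T1). For $\pi_2^+$ it follows from monotonicity and FKG, by adding a fixed loop that covers $B_{2n_0}^+$. Bounded values of $n$ only affect the constants.
\end{proof}

\end{document}
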